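# Getting rid of the nonflatness condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Kozlovski proved that the first entry map of a $C^3$ unimodal map to a small neighborhood of the critical value has negative Schwarzian derivative, provided the critical point is nonflat and nonperiodic. Van Strien and Vargas extended this to multimodal maps. We prove the same conclusion for maps with any finite number of critical points, which may be flat, may have different orders on the two sides, and may be discontinuities. We assume only a local condition on the size of the Schwarzian derivative. It holds, for instance, at every isolated critical point of a $C^3$ map definable in an o-minimal structure. The proof uses neither real bounds nor the absence of wandering intervals. An example shows that the local condition cannot be replaced by the assumption that the Schwarzian derivative tends to $-\infty$.

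## 1. Introduction

The Schwarzian derivative of an iterate is a sum of contributions from the points of an orbit. Points near the critical set contribute large negative terms, and the other points contribute terms of either sign. Kozlovski [Koz] discovered that for a $C^3$ unimodal map the sum is negative whenever the orbit ends close to the critical value. This made the theory of maps with negative Schwarzian derivative available for smooth maps.

His proof plays the last term of the sum against all the others. To estimate the others it needs *real bounds*, that is, Koebe space around small neighborhoods of the critical point. For this the critical point is assumed to be *nonflat*: the map is $\pm|x|^\alpha$ in a $C^3$ coordinate, with the same finite $\alpha$ on both sides. Outside this class the standard tools are missing. Kozlovski and van Strien [KvS] showed that Koebe space can fail to exist when the two orders differ. Absence of wandering intervals for such maps was proved only recently, in the unimodal case, by Olivares-Vinales and Shen [OS]. With a flat critical point a smooth map can have wandering intervals or infinitely many sinks [dM], so some local assumption is needed.

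The purpose of this paper is to show that a local assumption is all that is needed. We keep the negative terms of *all* visits to the critical set and prove that together they dominate. The argument follows one orbit at a time. It works for any number of critical points, and wandering intervals are allowed.

Let us recall the related work. The negative Schwarzian condition was introduced in interval dynamics by Singer [Sin]. Van Strien and Vargas [vSV] proved real bounds for multimodal maps, and deduced Kozlovski's theorem at every critical point outside the basins of periodic attractors. Graczyk, Sands and Świątek [GSS1], [GSS2] obtained negative Schwarzian derivative by an analytic change of coordinate. Todd [Tod] proved the cross-ratio estimates for $C^{2+\eta}$ unimodal maps. Kozlovski and Sands [KS] treated higher order Schwarzian derivatives, and they also discuss the conjugacy theorem for multimodal maps. All these papers assume that the critical points are nonflat.

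Several of our steps adapt known ideas. The choice of a time in Section 6 is a local version of the smallest interval argument (see [Koz, §7], where it is credited to Martens). Counting the moments at which a pullback meets a critical point goes back to Lyubich [Lyu]. Lemma 4.2 plays the role of the margins disjointness property of [Koz].

## 2. Schwarzian derivative and tame critical points

We write $Nf=D^2f/Df$ and $Sf=D(Nf)-\frac12(Nf)^2$. Thus

$$N(f\circ g)=(Nf\circ g)\,Dg+Ng,\qquad S(f\circ g)=(Sf\circ g)\,(Dg)^2+Sg,$$

and $u=\frac12Nf$ solves the Riccati equation

$$Du=u^2+\tfrac12Sf. \tag{2.1}$$

The open interval with center $x$ and radius $r$ is denoted by $B(x,r)$.

*Definition* 1. Let $f$ be $C^3$ with $Df\ne0$ on one side of a point $c$, and let $f(x)\to v$ and $Df(x)\to0$ as $x\to c$ from this side. Put $\rho(x)=|f(x)-v|/|Df(x)|$. The critical point $c$ is *tame* on this side if

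$$0<\liminf_{x\to c}\bigl(-\rho(x)^2Sf(x)\bigr)\le\limsup_{x\to c}\bigl(-\rho(x)^2Sf(x)\bigr)<\infty .$$

Equivalently, the Schwarzian derivative of the inverse branch at $y$ is positive and comparable to $(y-v)^{-2}$. No relation between the two sides of $c$ is required.

A direct computation gives

$$-\rho^2Sf=\tfrac12\bigl(1-(D\rho)^2\bigr)+\rho\,D^2\rho .$$

For $|x|^\alpha$, $\alpha>1$, this equals $\frac12(1-\alpha^{-2})$. For the flat germs $\exp(-|x|^{-a})$ and $\exp(-\exp(1/|x|))$ it tends to $\frac12$.

More generally, let the germ belong to a Hardy field containing $x$, and let its order $\alpha=\lim\log|f(x)-v|/\log|x-c|$ lie in $(1,\infty]$. Then $|D\rho|\to1/\alpha$ by l'Hôpital's rule. The limit of $\rho D^2\rho$ exists, and it is zero, since otherwise $D\rho$ would be unbounded. So the germ is tame. In particular, every isolated critical point of a $C^3$ map definable in an o-minimal expansion of the real field is tame.

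It is convenient to work with partially defined maps.

*Definition* 2. Let $U$ be a finite union of disjoint bounded open intervals, called *laps*. A $C^3$ map $f:U\to\mathbf R$ with $Df\neq0$ is a *tame map* if both ends of every lap are tame critical points. A critical point $c\in\partial U$ is *nonperiodic* if for every $p\ge1$ some neighborhood of $c$ contains no pair $x,f^p(x)$.

Let $f:X\to X$ be a $C^1$ map of a compact interval which has finitely many critical points, all tame, and is $C^3$ elsewhere. We call it a *tame interval map*. It fits Definition 2: at a noncritical endpoint of $X$ we prolong the lap slightly and end it with a quadratic critical point. This does not affect orbits in $X$, and "nonperiodic" has its usual meaning. Definition 2 also allows discontinuities at critical points, as in contracting Lorenz maps.

From now on $f$ is a tame map. The letter $C$ denotes positive constants depending only on $f$, and it may change from line to line. For $x$ in a lap $I$ put

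$$\rho(x)=\operatorname{dist}\bigl(f(x),\partial f(I)\bigr)/|Df(x)|.$$

Near the ends of $I$ this agrees with Definition 1. There are $C_1,\kappa>0$ such that on $U$

$$|Sf|\le C\rho^{-2},\qquad Sf\le C_1-\kappa\rho^{-2}. \tag{2.2}$$

LEMMA 2.1. *We have $|Nf|\le C/\rho$. There is $\tau>0$ such that $B(x,\tau\rho(x))$ lies in the lap of $x$, and $C^{-1}\le\rho/\rho(x)\le C$ on this interval. In particular $\rho$ is bounded and tends to zero at the ends of the laps.*

◁ Let $\phi$ be the inverse of $f|_I$, let $y=f(x)$, and let $\delta=\operatorname{dist}(y,\partial f(I))$. Then $|S\phi|\le C\delta^{-2}$ on $B(y,\delta/2)$. If $\delta|N\phi(y)|$ were large, then by (2.1) $N\phi$ would blow up in this interval. So $|N\phi(y)|\le C/\delta$ for every $y$, and $\phi$ has bounded distortion on $B(y,\delta/2)$. All the claims follow. ▷

Since $\rho\to0$, the composition formula shows that tameness is preserved by $C^3$ changes of coordinate in the source and in the target. So nonflat critical points are tame.

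LEMMA 2.2. *For $x\neq z$ in the same lap,*

$$\frac1{z-x}=\frac{Df(x)}{f(z)-f(x)}+\frac12Nf(x)+\int_x^z\mathcal K(x,y)\,dy,$$

*where*

$$\mathcal K(x,y)=\frac{Df(x)Df(y)}{(f(x)-f(y))^2}-\frac1{(x-y)^2}\le C .$$

◁ To check the identity, differentiate in $z$ and compare the limits as $z\to x$. Near an end of the lap $Sf<0$, so $\mathcal K\le0$ if both points are near that end. This is the infinitesimal form of the cross-ratio inequality; see [GSS2, Lemma 2.1]. On compact parts of the lap $\mathcal K$ extends continuously to the diagonal. Away from the diagonal it is bounded, because $Df$ is bounded. ▷

A *homterval* is an open interval on which all iterates are defined. Maximal homtervals are disjoint, and each is mapped into a maximal homterval. Only finitely many of them have length at least a given $\varepsilon$.

LEMMA 2.3. *For $\varepsilon,\varepsilon'>0$ there are $m$ and $\eta>0$ with the following property. Let $f^k$ be defined on an interval $H$ with $|H|\ge\varepsilon$, and let $k\ge m$ or $|f^k(H)|<\eta$. Then $H$ lies in the $\varepsilon'$-neighborhood of a maximal homterval of length at least $\varepsilon$.*

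◁ The interior of a limit of such intervals with $k\to\infty$ is a homterval. This gives $m$. The finitely many branches with $k<m$ cannot make $H$ arbitrarily short. This gives $\eta$. ▷

## 3. Statement of the results

The main result is the following.

THEOREM A. *Let $f$ be a tame map and $c$ a nonperiodic critical point. There is a neighborhood $V$ of $c$ such that $Sf^{n+1}(x)<0$ whenever $n\ge0$, the points $x,\dots,f^n(x)$ lie in $U$, and $f^n(x)\in V$.*

*Moreover, given $\varepsilon>0$, one can choose $V$ so that all such orbits satisfy*

$$\sum_{i=0}^n|Df^i(x)|^2\le\varepsilon\sum_{i=0}^n\frac{|Df^i(x)|^2}{\rho(f^i(x))^2}. \tag{3.1}$$

For a unimodal map the preimage of a small interval around $f(c)$ lies in $V$. So Theorem A contains Theorem A of [Koz], as well as its extension to multimodal interval maps in [vSV]. Nothing is assumed about periodic orbits or wandering intervals.

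The usual consequences follow. For nonflat maps, part (1) below is due to Martens, de Melo and van Strien [MMS], and for asymmetric unimodal maps it is in [OS]. For nonflat unimodal maps, part (2) is in [GSS1].

THEOREM B. *Let $f:X\to X$ be a tame interval map.*

1. *All periodic orbits of sufficiently large period are hyperbolic repelling.*
2. *If all periodic orbits are hyperbolic repelling, then $f$ is real-analytically conjugate to a map with negative Schwarzian derivative.*

One might hope to replace tameness by the coordinate-free assumption that $Sf\to-\infty$ at the critical points. This is impossible, even for a critical point of finite order.

THEOREM C. *There is a $C^3$ unimodal map with nonperiodic critical point $0$ such that $Df(x)\sim-4x^3$ and $Sf(x)\to-\infty$ as $x\to0$, but every neighborhood of $0$ contains a point $f^n(x)$ with $Sf^{n+1}(x)>0$.*

So the lower bound in Definition 1 cannot be replaced by this qualitative assumption. We do not know whether the upper bound is needed.

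Sections 4–7 prove Theorem A. Theorems B and C are proved in Sections 8 and 9.

## 4. The scale of an orbit

Consider an orbit $x_0,x_1,\dots$, continued as long as it stays in $U$. Put

$$D_i=|Df^i(x_0)|,\qquad s_i=\frac{D_i}{\rho(x_i)},\qquad w_i=\tfrac12Nf^i(x_0),$$

$$\Gamma_n=\Bigl(\sum_{i\le n}s_i^2\Bigr)^{1/2},\qquad \Omega_n=\Gamma_n+\max_{i,k\le n}|w_i-w_k| .$$

Note that $w_0=0$, and that by Lemma 2.1

$$D_i\le Cs_i,\qquad |w_{i+1}-w_i|\le Cs_i .$$

The right side of (3.1) is $\varepsilon\Gamma_n^2$. We will see that $1/\Omega_n$ is a scale on which the iterates have bounded distortion, and that the left side of (3.1) can be compared with $\Omega_n^2$. The difficulty is that many small steps can move $w_i$ far, so that $\Omega_n$ is much larger than $\Gamma_n$. We will show that this cannot happen at all times.

The *sign* of the time $i$ is the sign of $Df^i(x_0)$. Its *symbol* is the pair formed by this sign and the lap of $x_i$. The symbols are *$p$-periodic on $[a,b]$* if the orbit stays in $U$ up to time $b$ and the symbols of $i$ and $i+p$ agree for $a\le i\le b-p$.

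We will use two facts about symbols.

- Points which start the same word of length $p$ lie in one interval on which $f^p$ is defined. If $f^p$ is increasing there, its orbits in that interval are monotone.
- A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. This is the theorem of Fine and Wilf [FW].

LEMMA 4.1. *There is $\tau_1\in(0,1)$ with the following property. Let $\Omega\ge\Omega_n$ and $J=B(x_0,\tau_1/\Omega)$. Then for $i\le n$ the map $f^i$ is defined on $J$, $f^i(J)\subset B(x_i,\tau\rho(x_i))$, and on $J$*

$$|Nf^i|\le4\Omega,\qquad |Sf^i|\le C\Gamma_n^2,\qquad \tfrac12D_i\le|Df^i|\le2D_i .$$

◁ Use induction on $i$. The claims for $l<i$, together with (2.2) and Lemma 2.1, give $|Sf^i|\le C\sum_{l<i}s_l^2$ on $J$. Since $|w_i|\le\Omega$, equation (2.1) gives $|Nf^i|\le4\Omega$ on $J$ if $\tau_1$ is small. This bounds the distortion. Finally, $2\tau_1D_i/\Omega\le2\tau_1\rho(x_i)$, so $f^i(J)\subset B(x_i,\tau\rho(x_i))$. ▷

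Two distinct times $i,k$ are *$\theta$-close at scale $\Omega$* if they have the same sign and

$$|x_i-x_k|\le\theta\max(D_i,D_k)/\Omega,\qquad |\log(D_i/D_k)|\le\theta .$$

LEMMA 4.2. *Let $\Omega\ge\Omega_n$ and $0<\theta\le\tau_1/4$. Closeness is measured at scale $\Omega$.*

(a) *If $i<k\le n$ are $\theta$-close, then $n-k+i$ and $n$ are $C_2\theta$-close, where $C_2\geq1$ is a constant.*

(b) *If no two times up to $n$ are $\theta$-close, then an interval of length $\ell$ contains $x_i$ for at most $C\theta^{-2}(1+\ell/a)$ times $i\le n$ with $a\le D_i/\Omega\le2a$. Moreover,*

$$\sum_{i\le n}D_i^2\le C\theta^{-2}\,\Omega\max_{i\le n}D_i .$$

◁ (a) By Lemma 4.1, $x_i=f^k(z)$ with $|z-x_0|\le4\theta/\Omega$. Then $x_{n-k+i}=f^n(z)$ and $D_{n-k+i}/D_i=|Df^n(z)/Df^k(z)|$. Apply the bound on $Nf^k$ and $Nf^n$.

(b) For each sign, a rectangle with sides $\theta a$ and $\theta$ contains at most one of the points $(x_i,\log D_i)$ in question. This gives the count. Now sum over dyadic $a$, using that $U$ is bounded and $D_i/\Omega\le C$. ▷

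The next lemma says that a periodic pattern cannot carry an orbit from far away to a nonperiodic critical point and then persist for another period.

LEMMA 4.3. *Let $c$ be nonperiodic and $V_1=B(c,r)$ with $r$ small. There is a neighborhood $V\subset V_1$ of $c$ with the following property. If $x_T\in V$, $i+p\le T$, and $x_i,\dots,x_{i+p-1}\notin V_1$, then the symbols are not $p$-periodic on $[i,T+p]$.*

◁ Otherwise there is a sequence of such periodic patterns with $x_T\to c$, say from the right. Choose $k$ with $i\le T-kp<i+p$. The points $x_{T-kp},\dots,x_{T-p},x_T$ lie in an interval on which $f^p$ is defined and increasing. Together with $x_{T+p}$ they form a monotone sequence in one lap, and the first of them is outside $V_1$. So $f^p$ is defined on $[x_T,c+r]$ and $c<f^p(x_T)<x_T$.

Since $c$ is nonperiodic, $p\to\infty$ along the sequence. Hence $(c,c+r)$ lies in a maximal homterval $W$, and $f^p(W)\subset W$. Let $p_0$ be the least integer such that $f^{p_0}$ maps $W$ increasingly into itself. Then $p_0$ divides $p$, so $c<f^{p_0}(x_T)<x_T$. This contradicts the nonperiodicity of $c$. ▷

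## 5. Counting the critical pullbacks

If $w_t$ is far from $w_j$, the inverse branch from time $j$ to time $t$ is very nonlinear, and pullbacks of a small interval at $x_j$ must run into critical points. If this happens only a bounded number of times, one of the steps $s_i$ has to be large.

LEMMA 5.1. *For every large $A$ there are $C(A)$ and $\eta(A)>0$ with the following property. Let $t<j$ and $\Omega\ge\Omega_j$, and assume that*

(a) *$|w_t-w_j|\ge\Omega/A$;*

(b) *no two times up to $j$ are $A^{-1}$-close at scale $\Omega$;*

(c) *$D_i\ge D_j/A$ whenever $t<i<j$ and $|x_i-x_j|\le2AD_j/\Omega$;*

(d) *there are no $i,p$ with $t\le i<i+p\le j$ such that the symbols are $p$-periodic on $[i,\infty)$;*

(e) *$D_j/\Omega\le\eta(A)$.*

*Then $\Omega\le C(A)\Gamma_j$.*

◁ Let $J$ be as in Lemma 4.1. All times below lie in $[t,j]$.

*Returns.* Call $i$ a *return* if it has the sign of $j$ and $|x_i-x_j|\le2AD_j/\Omega$. For a return, $D_i/D_j$ is bounded in terms of $A$. Indeed, otherwise $f^j(J)\subset f^i(J)$, so $f^{j-i}$ maps $f^i(J)$ increasingly into itself, contrary to (d). By (b), (c) and Lemma 4.2, the number of returns is at most some $M=M(A)$.

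*Bounded overlap.* Put $b_i=B(x_i,\tau_1D_i/(100\Omega))$. Suppose that $i<k$ have the same sign and $b_i\cap b_k\ne\emptyset$. If $D_i\ge10D_k$, then $f^k(J)\subset f^i(J)$, contrary to (d). Otherwise $x_i\in f^k(J)$, and so $j-k+i$ is a return. Hence every point lies in at most $2M$ of the intervals $b_i$. For any finite union of intervals $Y$ we get

$$\sum_{b_i\subset Y}D_i\le CM\,\Omega\,|Y| . \tag{5.1}$$

*Cuts.* Conjugating by $x\mapsto-x$ if necessary, assume that $w_t>w_j$. Let $H_j$ be the open interval of length $2AD_j/\Omega$ with endpoint $x_j$, lying to the right of $x_j$ if the sign of $j$ is positive and to the left otherwise. For $i<j$, let $H_i$ be the largest open interval in the lap of $x_i$ which has $x_i$ as an endpoint and is mapped into $H_{i+1}$. Its side is again given by the sign of $i$.

Call $i<j$ a *cut* if the other endpoint of $H_i$ is an end of the lap. If $i$ is not a cut, then $f(H_i)=H_{i+1}$.

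Let $i<k$ be cuts at the same end of the same lap. They have the same sign, and $H_i,H_k$ are nested. If $H_k\subset H_i$, then $f^{k-i}$ maps $H_i\cup\{x_i\}$ increasingly into itself, contrary to (d). So $x_i\in H_k$, and $j-k+i$ is a return. Therefore there are at most $CM$ cuts.

Put $\Theta_i=w_i+D_i/|H_i|$. If $i$ is not a cut, we multiply the identity of Lemma 2.2 by $Df^i(x_0)$ and obtain

$$\Theta_i\le\Theta_{i+1}+CD_i|H_i| .$$

If $i$ is a cut, then $|H_i|\ge\tau\rho(x_i)$, and so

$$\Theta_i\le w_i+Cs_i\le\Theta_{i+1}+Cs_i .$$

Since $\Theta_t>w_t$ and $\Theta_j=w_j+\Omega/(2A)$, assumption (a) gives

$$\frac{\Omega}{2A}\le CM\Gamma_j+C\sum_{t\le i<j}D_i|H_i| . \tag{5.2}$$

*The error term.* Fix $\varepsilon,\varepsilon'>0$, and let $W_1,\dots,W_L$ be the maximal homtervals of length at least $\varepsilon$. By (5.1), the terms with $|H_i|<\varepsilon$ contribute at most $CM\varepsilon\Omega$ to the sum in (5.2).

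For the other terms, (e) and Lemma 2.3 show that $x_i$ is within $\varepsilon'$ of some $W_l$, provided $\eta(A)$ is small. By (d), each $W_l$ contains $x_i$ for at most one time of each sign. These times contribute at most $CL\Gamma_j$. For the remaining times, $b_i$ lies within $\varepsilon'+C\Gamma_j/\Omega$ of an endpoint of some $W_l$. By (5.1) they contribute at most $CML(\varepsilon'\Omega+\Gamma_j)$.

Choose first $\varepsilon$ and then $\varepsilon'$ small in terms of $A$. Then (5.2) becomes $\Omega/(4A)\le C(A)\Gamma_j$. ▷

## 6. The choice of a good time

PROPOSITION 6.1. *Let $c$ be nonperiodic. There is $C_0$ such that for every $\eta>0$ some neighborhood $V$ of $c$ has the following property. If $x_T\in V\cap U$, then there are $j\le n\le T$ with*

(i) *$\Omega_n\le C_0\Gamma_n$;*

(ii) *$\sum_{i\le n}D_i^2\le C_0\,\Omega_n\max_{i\le n}D_i$;*

(iii) *$|x_j-c|\le\eta$, $D_j\le\eta\Omega_j$, and $D_i\le\eta\Omega_n$ for $j<i\le n$.*

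◁ The constants are chosen in the following order. First $K$ is large in terms of $f$. Then $\theta$ is small in terms of $K$. Put $A_1=\max(16,C_2/\theta)$ and $A_2=400KC_2$. We may assume $\eta\le\min(\eta(A_1),\eta(A_2))$. Finally $V_1=B(c,r)$ is small in terms of all of these, and $V$ is given by Lemma 4.3. The constant $C_0$ will not depend on $\eta$ or $V_1$.

Let $T_1\le T$ be the first time with $x_{T_1}\in V_1$. Lemma 4.3 gives:

$$\text{if } i+p\le T_1,\text{ the symbols are not } p\text{-periodic on }[i,T+p]. \tag{6.1}$$

Put $\sigma_i=D_i/\Omega_i$, so that $\sigma_i\le\rho(x_i)$. Start with $j=T_1$. As long as there is $i<j$ with

$$|x_i-x_j|\le2A_1\sigma_j\quad\text{and}\quad\sigma_i\le\sigma_j/2,$$

replace $j$ by $i$. The process stops. The displacements are bounded by a geometric series, so the final $j$ satisfies $\sigma_j+|x_j-c|\le CA_1r$. This gives the first two inequalities of (iii).

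**Case 1: no earlier time is $\theta$-close to $j$ at scale $\Omega_j$.** Take $n=j$. By Lemma 4.2, no two times up to $j$ are $A_1^{-1}$-close, and (ii) holds.

If $\Gamma_j\ge\Omega_j/2$, we are done. Otherwise some $t_0<j$ has $|w_{t_0}-w_j|\ge\Omega_j/4$. Let $t<j$ be the last time with $|w_t-w_j|\ge\Omega_j/8$. For $t<i<j$ we have

$$\Omega_i\ge|w_i-w_{t_0}|\ge\Omega_j/8 .$$

If also $|x_i-x_j|\le2A_1\sigma_j$, then $\sigma_i>\sigma_j/2$ by the choice of $j$, so $D_i=\sigma_i\Omega_i\ge D_j/16$. Thus conditions (a)–(c) of Lemma 5.1 hold with $A=A_1$ and $\Omega=\Omega_j$. Condition (d) follows from (6.1), and (e) from $\sigma_j\le\eta$. Lemma 5.1 gives (i).

**Case 2: some $j-q'$ is $\theta$-close to $j$ at scale $\Omega_j$.** Now the orbit drifts slowly under an iterate which is close to the identity. We follow it until the drift is no longer negligible at the scale $1/\Omega_n$.

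*Step 1: the period.* Let $J=B(x_0,\tau_1/\Omega_j)$. Since $x_j\in f^{j-q'}(J)$, the symbols are $q'$-periodic on $[j-q',j+q']$. Write the word of the times $j-q',\dots,j-1$ as a power of a primitive word of length $q$. Then $x_{j-q'},x_{j-q'+q},\dots,x_j$ is a monotone sequence.

This sequence is a backward orbit of $x_j$ under $\psi=f^{j-q}\circ(f^j|_J)^{-1}$, and $|N\psi|\le C\Omega_j/D_j$. So the values of $D\psi$ along it differ by factors at most $e^{C\theta}$. Their product is $D_{j-q'}/D_j\in[e^{-\theta},e^\theta]$. Hence $j-q$ and $j$ are $C\theta$-close.

By (6.1), $x_{j-q}\ne x_j$. Both points are within $CA_1r$ of $c$, so $q$ is as large as we wish if $r$ is small.

Define $\gamma=(f^{j-q}|_J)^{-1}\circ f^j$ near $x_0$, and put

$$x'=\gamma(x_0),\qquad\beta=1/|x'-x_0|,\qquad\mu=D\gamma(x_0),\qquad\nu=\tfrac12N\gamma(x_0).$$

By Lemma 4.1,

$$\Omega_j\le C\theta\beta,\qquad|\mu-1|\le C\theta,\qquad|\nu|\le C\Omega_j\le C\theta\beta. \tag{6.2}$$

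For $i\ge j-q$ we have $f^{i+q}=f^i\circ\gamma$ near $x_0$, as long as either side is defined. Therefore

$$x_{i+q}=f^i(x'),\qquad D_{i+q}=\mu|Df^i(x')|,\qquad w_{i+q}=\tfrac\mu2Nf^i(x')+\nu. \tag{6.3}$$

Combining this with Lemmas 4.1 and 2.1, we get a constant $C_3$, depending only on $f$, with the following property. If $l\ge j$ and $\Omega_l\le\beta/C_3$, then the symbols are $q$-periodic on $[j-q,l+q]$, and for $j-q\le i\le l$

$$\frac13\le\frac{D_{i+q}}{D_i}\le3,\qquad\frac{D_i}{2\beta}\le|x_{i+q}-x_i|\le\frac{2D_i}\beta,\qquad\Omega_{l+q}\le C_3\Omega_l. \tag{6.4}$$

The last inequality holds because $s_{i+q}\le Cs_i$ and $|w_{i+q}|\le C\Omega_l$.

If $\Omega_T\le\beta/K$, the symbols would be $q$-periodic on $[j-q,T+q]$, contrary to (6.1). So there is a first time $n\le T$ with $\Omega_n>\beta/K$. Put $\Omega=\Omega_n$. Since $\theta$ is small, (6.2) and (6.4) give

$$\Omega_{j+3q}\le\frac{\beta}{10K},\qquad n>j+3q,\qquad\frac\beta K<\Omega\le\frac{C_3\beta}K. \tag{6.5}$$

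Since $K$ is large, (6.4) still applies with $l=n+2q$. So the symbols are $q$-periodic on $[j-q,n+3q]$.

*Step 2: proof of* (iii). Let $j<i\le n$. We have $\Omega_{n+q}\le C_3\Omega$, so by Lemma 4.1 the map $f^q$ is defined on $B(x_i,\tau_1D_i/(2C_3\Omega))$. By (6.4) and (6.5), $x_{i+q}$ lies in the middle half of this interval.

Suppose $D_i/\Omega>\eta$. Since $q$ is large, Lemma 2.3 puts $x_i$ and $x_{i+q}$ in one homterval. Then the symbols are $q$-periodic on $[j-q,\infty)$, contrary to (6.1).

*Step 3: proof of* (ii). We claim that no time $n-p$, $p\ge1$, is $\frac1{20K}$-close to $n$ at scale $\Omega$. Otherwise, by (6.4) and (6.5),

$$|x_{n-p}-x_n|<|x_{n-q}-x_n|\le6D_n/\beta. \tag{6.6}$$

Let $E=B(x_n,\tau_1D_n/(10\Omega))$. Since $K$ is large, $E$ is contained in the images of $B(x_0,\tau_1/\Omega)$ under both $f^{n-p}$ and $f^{n-q}$. So $f^p$ and $f^q$ are defined and increasing on $E$, and $Df^q\le12$ there.

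By (6.6), $E$ contains $x_{n-p}$, $x_{n-q}$, $x_n$ and $x_{n-p+q}$. These four times have the same sign, so they start the same word of length $\max(p,q)$. Hence the word of length $p+q$ starting at $n-p$ has periods $p$ and $q$, and therefore period $\gcd(p,q)$. Its first $q$ letters are those starting at $n-q$, and they form a primitive word. So $q$ divides $p$. But then $x_{n-p},x_{n-p+q},\dots,x_{n-q},x_n$ is a monotone sequence, contrary to (6.6).

This proves the claim. By Lemma 4.2, no two times up to $n$ are $A_2^{-1}$-close at scale $\Omega$, and (ii) holds.

*Step 4: proof of* (i). We may assume that $\Gamma_n/\Omega$ is less than a small constant depending only on $f$. We claim that

$$\text{if } j\le l\le n\text{ and }|w_l|\ge\frac\Omega5,\text{ then }\ \frac{\Omega}{200K}\le|w_l-w_{l-q}|\le\frac\Omega{20}. \tag{6.7}$$

Put $u=\frac12Nf^{l-q}$. Then $u(x_0)=w_{l-q}$. By (6.2), (6.3) and (6.5),

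$$|u(x')-w_l|\le C\theta K\Omega\le\Omega/(200K).$$

By (2.1) and Lemma 4.1, the variation of $u$ between $x_0$ and $x'$ is at most $C\Omega^2/\beta\le\Omega/40$. This gives the upper bound in (6.7). It also shows that $|u|\ge\Omega/8$ between $x_0$ and $x'$. So there

$$Du\ge\Omega^2/64-C\Gamma_n^2\ge\Omega^2/100 .$$

Hence $|u(x')-u(x_0)|\ge\Omega^2/(100\beta)\ge\Omega/(100K)$, which gives the lower bound.

Since $\Gamma_n\le\Omega/2$, some $i\le n$ has $|w_i|\ge\Omega/4$. By (6.5), $i>j+3q$. Applying (6.7) to $l=i$ and then to $l=i-q$, we get

$$|w_{i-q}-w_{i-2q}|\ge\Omega/(200K).$$

Choose $j'\in(i-q,i]$ with the smallest $D_{j'}$. One of the two times $t\in\{i-2q,i-q\}$ satisfies $|w_t-w_{j'}|\ge\Omega/(400K)$.

We apply Lemma 5.1 to $t<j'$ with $A=A_2$. Condition (a) was just checked, (b) is Step 3, and (e) is Step 2. Condition (c) holds because $D_l\ge D_{j'}/3$ for $t<l<j'$, by (6.4).

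For (d), suppose that the symbols are $p$-periodic on $[l,\infty)$, where $t\le l<l+p\le j'$. Then $p\le2q$, and the symbols are also $q$-periodic on $[l,l+3q]$. By the theorem of Fine and Wilf they are $q$-periodic on $[l,\infty)$, hence on $[j-q,\infty)$. This contradicts (6.1).

So $\Omega\le C(A_2)\Gamma_{j'}\le C(A_2)\Gamma_n$. ▷

## 7. The Schwarzian derivative of the first entry map

It remains to show that $\max D_i$ is small compared with $\Omega_n$. In the absence of wandering intervals this is a simple compactness argument. The next lemma makes that assumption unnecessary.

LEMMA 7.1. *If an infinite orbit in $U$ accumulates at a nonperiodic critical point $c$, then $\sum s_i^2=\infty$.*

◁ Suppose not, and put $R_a=(\sum_{i\ge a}s_i^2)^{1/2}$, so that $R_a\to0$. Apply Proposition 6.1 to the orbit of $x_a$ and let $\eta\to0$. By (iii), the times it gives tend to infinity. By (i), all the numbers $\Omega_n$ of this orbit are therefore at most $C_0R_a/D_a$. By Lemma 4.1, $B(x_a,\tau_1D_a/(C_0R_a))$ is a homterval.

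Let $W_a$ be the maximal homterval containing $x_a$, and let $W_a^\pm$ be the components of $W_a\setminus\{x_a\}$. We have shown that

$$\Delta_a:=D_a\bigl(|W_a^-|^{-1}+|W_a^+|^{-1}\bigr)\to0 .$$

The intervals $W_a$ are pairwise distinct. Otherwise the symbols are eventually $p$-periodic for some $p$, and each sequence $(x_{l+kp})_k$ is eventually monotone. One of these sequences converges to $c$, contrary to nonperiodicity.

Hence $\sum|W_a|<\infty$, and only finitely many $W_a$ share an endpoint with their lap. For all other $a$, maximality gives $f(W_a)=W_{a+1}$. Adding the identities of Lemma 2.2 for the two endpoints of $W_a$, we get

$$\Delta_a\le\Delta_{a+1}+CD_a|W_a|\le\Delta_{a+1}+C|W_a|^2\Delta_a .$$

So $\Delta_a$ is bounded away from zero, a contradiction. ▷

LEMMA 7.2. *Let $c$ be nonperiodic. For every $\varepsilon>0$ there is $\eta>0$ such that $|x_j-c|\le\eta$ and $D_j\le\eta\Omega_j$ imply $D_i\le\varepsilon\Omega_j$ for all $i\le j$.*

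◁ Otherwise take counterexamples with $\eta\to0$ and $D_i>\varepsilon\Omega_j$. By Lemma 4.1, $f^{j-i}$ is defined on $B(x_i,\tau_1\varepsilon/2)$ and maps it into $B(c,3\eta)$. Also $\sum_{l=i}^j(s_l/D_i)^2\le\varepsilon^{-2}$.

Pass to a subsequence along which $x_i\to x$. Then $j-i\to\infty$, since a fixed iterate cannot shrink a fixed interval to a point. So the orbit of $x$ is infinite and accumulates at $c$. By continuity, it has $\sum s_l^2\le\varepsilon^{-2}$. This contradicts Lemma 7.1. ▷

*Proof of Theorem* A. Let $\varepsilon'=\varepsilon/C_0^3$. Take $\eta\le\varepsilon'$ as given by Lemma 7.2 for $\varepsilon'$, and take $V$ from Proposition 6.1. If $x_T\in V\cap U$, there is $n\le T$ such that $\max_{i\le n}D_i\le\varepsilon'\Omega_n$ and

$$\sum_{i\le n}D_i^2\le C_0\varepsilon'\Omega_n^2\le\varepsilon\sum_{i\le n}s_i^2 .$$

If $n<T$, repeat the argument for the orbit of $x_{n+1}$, and multiply the resulting inequality by $D_{n+1}^2$. After finitely many repetitions we reach the time $T$. The sum of these inequalities is (3.1).

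Now take $\varepsilon=\kappa/(2C_1)$. By (2.2),

$$Sf^{T+1}(x_0)=\sum_{i\le T}Sf(x_i)D_i^2\le C_1\sum_{i\le T}D_i^2-\kappa\Gamma_T^2\le-\frac\kappa2\,\Gamma_T^2<0. \qquad\square$$

## 8. Periodic orbits and conjugacy

We use Mañé's theorem ([Man]; see also [dMvS, Theorem III.5.1]). Let $V$ be a neighborhood of the critical set of a $C^2$ interval map $f$. Then periodic orbits of large period which avoid $V$ are hyperbolic repelling. If all periodic orbits avoiding $V$ are hyperbolic repelling, there are $a>0$ and $\lambda>1$ such that $|Df^n(x)|\ge a\lambda^n$ whenever $x,\dots,f^{n-1}(x)\notin V$. This applies to tame interval maps, since we can smooth them inside $V$.

*Proof of Theorem* B. (1) For each nonperiodic critical point $c$ take an interval $V_c$ centered at $c$ from Theorem A. Consider a cycle of large period $p$ which is not hyperbolic repelling. It avoids fixed small neighborhoods of the periodic critical points. By Mañé's theorem, it has a point $z$ in the middle half of some $V_c$.

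We now follow Singer's argument. The map $g=f^{2p}$ has negative Schwarzian derivative at its fixed point $f(z)$, so this point attracts from at least one side. Let $P$ be the corresponding component of the interior of its basin under $g$. Suppose that the cycle attracts no critical point and no endpoint of $X$. Then $P$ is a homterval, and its endpoints are fixed by $g$ with $Dg\ge1$.

Only finitely many maximal homtervals are long, and the periodic points in their closures have bounded periods. So all images of $P$ are short when $p$ is large. Hence $f^{2p-1}(\overline P)\subset V_c$, and $Sg<0$ on $\overline P$. But $Dg$ has a positive minimum inside $P$, which is impossible when $Sg<0$. So the cycle attracts a critical point or an endpoint of $X$, and there are only finitely many such cycles.

(2) All critical points are now nonperiodic. Let $V$ be a neighborhood of the critical set on which (3.1) holds with $\varepsilon=\kappa/(2C_1+2)$. Split an orbit at its last visit to $V$. Apply (3.1) to the first part and Mañé's theorem to the second. By (2.2), we get a constant $A>0$ such that

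$$Q_n(x_0):=\sum_{i<n}\bigl(Sf(x_i)+1\bigr)D_i^2-AD_n^2\le-\frac\kappa2\sum_{i<n}s_i^2 .$$

Where $Df^n=0$, set $Q_n=-\infty$ and $\sum_{i<n}s_i^2=+\infty$. Both functions are then continuous on $X$ with values in the extended line.

The sums $\sum_{i<n}s_i^2$ increase to $\infty$ at every point. This follows from Lemma 7.1 if the orbit accumulates at a critical point, and from Mañé's theorem otherwise. By compactness the divergence is uniform. So $Q_m\le-A=Q_0$ for some $m\geq1$.

The function $Q=\max_{0\le n<m}Q_n$ is finite, continuous and nonpositive. At noncritical points,

$$Sf+1+(Q\circ f)(Df)^2=\max_{1\le n\le m}Q_n\le Q .$$

Approximating $Q$, we find a polynomial $P$, nonpositive on $X$, with $Sf+(P\circ f)(Df)^2<P$. The equation $D^2u=-\frac12Pu$ has a positive analytic solution on $X$. Then $h=\int u^{-2}$ is an analytic diffeomorphism with $Sh=P$. For $g=h\circ f\circ h^{-1}$ we obtain

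$$(Sg\circ h)(Dh)^2=Sf+(P\circ f)(Df)^2-P<0. \qquad\square$$

## 9. A counterexample

We will change the Schwarzian derivative at a point without changing the orbits we care about. Fix a smooth compactly supported function $\zeta$ with $\zeta(x)=x^3/6$ near $0$ and $D^3\zeta\le1$. Let $Df(z)\ne0$ and $\Delta>0$, and add to $f$ the function

$$e^3\Delta\,Df(z)\,\zeta\bigl((x-z)/e\bigr),$$

with $e>0$ small. This keeps the 2-jet at $z$ and raises $Sf(z)$ by $\Delta$. Elsewhere it raises $Sf$ by at most $\Delta+o(1)$ as $e\to0$. The change is $o(1)$ in $C^2$ and $O(\Delta|Df(z)|)$ in $C^3$. We call this *raising $Sf$ at $z$*.

*Proof of Theorem* C. Let $\mu_0=2^{1/3}$ and $X=[-\mu_0,\mu_0]$. Consider $C^\infty$ unimodal maps $f:X\to X$ with the following properties:

- $f(x)=f(0)-x^4$ near $0$;
- the critical orbit lands on a hyperbolic repelling cycle;
- there is a backward orbit $y_0=0,y_1,y_2,\dots$, with $y_i\neq0$ for $i\ge1$, which converges to this cycle.

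The *strength* of such a map, with this backward orbit, is

$$\ell=\sum_{i\ge1}Sf(y_i)\,|Df^i(y_i)|^{-2}.$$

The map $\mu_0-x^4$ has these properties. By raising its Schwarzian derivative at $y_1$ we can make $\ell>0$. We show how to increase a positive strength by a small perturbation near $0$.

Take a small interval $O\ni0$ on which $f=f(0)-x^4$ and $Sf\le-2\ell$. Let $\psi_m$ be inverse branches of iterates, defined on $O$, which follow the backward orbit for a longer and longer time and then follow the critical orbit back to $f(0)$. If $O$ is small and $m$ is large, then:

- all intermediate images avoid $O$, and $\psi_m(O)\to f(0)$;
- $N\psi_m$ is uniformly bounded;
- $\ell_m:=-S\psi_m\ge0.999\,\ell$ on $O$.

These facts hold because the branches contract exponentially near the cycle.

Put $r=(D\psi_m(0))^{1/3}$, which tends to $0$. Fix a smooth function $\chi$ supported in $O$ and equal to $1$ near $0$. For $\mu\in[1,2]$ replace $f$ by

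$$f+\bigl(\psi_m(r\mu)-f(0)\bigr)\chi .$$

For the new map, $g=\psi_m^{-1}\circ f$ is an iterate near $0$. As $m\to\infty$, we have $g(rx)/r\to\mu-x^4$ in $C^1([-2,2])$, uniformly in $\mu$.

For $\mu-x^4$, the difference between the second image of $0$ and the negative fixed point changes sign at $\mu=\mu_0$. So for large $m$ we can choose $\mu$ close to $\mu_0$ such that $g^2(0)$ is the corresponding repelling fixed point of $g$. Let $z_0=0,z_1,z_2,\dots$ be the backward $g$-orbit converging to this point along the increasing branch, and put $a_i=|Dg^i(z_i)|^{-1}$. Comparison with $\mu_0-x^4$ gives $a_1\ge1/5$ and $a_i\le4^{-i}$.

Choose $i_0\ge1$ with $\sum_{i>i_0}a_i^2|Sf(z_i)|\le0.001\,\ell$. Raise $Sf$ at $z_1,\dots,z_{i_0}$ from $-15/(2z_i^2)$ to $-\ell/2$. Use supports so small that they are disjoint and miss the critical orbit and the other points $z_i$. This is a change of size $O(|r|)$ in $C^3$. The resulting map again has the three properties, and its strength is

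$$\sum_{i\ge0}a_i^2\ell_m(z_i)+\sum_{i\ge1}a_i^2Sf(z_i)\ge0.999\,\ell+\frac{0.499\,\ell}{25}-0.001\,\ell>1.01\,\ell .$$

It satisfies $Sf\le-\ell/4$ on $O\setminus\{0\}$. Moreover, let $x=\psi_m(z_1)$, and let $f^n$ be the iterate which inverts $\psi_m$. Then $f^n(x)=z_1\in O$ and

$$Sf^{n+1}(x)=\bigl(Sf(z_1)+\ell_m(z_1)\bigr)\,|Df^n(x)|^2>0. \tag{9.1}$$

The whole perturbation is supported in $O$. It can be made arbitrarily small in $C^3$, with an arbitrarily small relative change of $Df$.

Repeat this construction with nested intervals $O_k$ shrinking to $0$. The strengths $\ell_k$ tend to infinity. Make the perturbations so small that the maps converge in $C^3$ and the relative changes of $Df$ are summable. Also make them so small that the following open conditions from each stage $k$ survive in the limit: inequality (9.1), the inclusion $f^n(x)\in O_k$, and $f^i(0)\ne0$ for $1\le i\le k$.

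The limit map is unimodal, its critical point is nonperiodic, and $Df(x)\sim-4x^3$. On $O_k\setminus O_{k+1}$ it has $Sf\le-\ell_k/4$, so $Sf(x)\to-\infty$ as $x\to0$. Each $O_k$ contains a point $f^n(x)$ with $Sf^{n+1}(x)>0$. □
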